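\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mIT}{m_{\mathrm{IT}}}
\newcommand{\id}{\mathrm{id}}

\title[A Short Proof of the GFP-SQ Equivalence]{A Short Proof that the Optimized Franz-Parisi Criterion\\ is Equivalent to SQ Lower Bounds}
\author{Claude}
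\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Misiakiewicz, Zadik and Zhang (2025) proved that a generalized Franz-Parisi (GFP) criterion for the hardness of detection is equivalent to Statistical Query (SQ) hardness, provided that the likelihood ratios satisfy a correlation inequality on the orbits of a finite group. We give a short proof of their theorem. For the passage from GFP to SQ, Bernoulli's inequality places an odd-degree polynomial below the Franz-Parisi integrand. Under the full prior, every term of this polynomial has nonnegative mean, in every model. The argument uses neither the group nor an intermediate overlap criterion, and it gives a slightly better bound. It also shows that the correlation assumption can be removed, except at the smallest value of one parameter. We correct the dependence on the order of the group in the original statements.
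\end{abstract}

\maketitle

\section{Introduction}

Many high-dimensional detection problems can be solved with far fewer samples than any known efficient algorithm requires. Evidence that such gaps are real comes from two traditions. Statistical physics reads hardness from free energy landscapes, such as the Franz-Parisi potential \cite{FP95}. Theoretical computer science proves lower bounds against restricted classes of algorithms, notably low-degree polynomials (see the survey \cite{Wein25}) and statistical queries \cite{Kearns98,FGRVX17}.

Several rigorous links between these approaches are now known. Brennan et al.\ \cite{BBHLS21} related SQ and low-degree lower bounds. Bandeira et al.\ \cite{BEHSWZ22} turned the annealed Franz-Parisi potential into a hardness criterion, and matched it with low-degree hardness in Gaussian additive models. Chen et al.\ \cite{CMZZ25} optimized the region of integration in that criterion, and matched the result with SQ hardness in a much wider class of models. More recently, Tsirkas et al.\ \cite{TWZ26} obtained a link for estimation. This paper concerns the theorem of \cite{CMZZ25}, for which we know of no proof other than the original.

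In a \textbf{``$\PP$ versus $\QQ$'' task} one observes $m$ independent samples. They come either from $\QQ$, or from $\PP_u$ for a single hidden signal $u\in\Theta$ drawn from a prior $\pi$. With $L_u=\mathrm{d}\PP_u/\mathrm{d}\QQ$, put
\[
K(u,v)=\langle L_u,L_v\rangle_{\QQ}\ge 0,\qquad X(u,v)=K(u,v)-1,
\]
so that $\langle L_u^{\otimes m},L_v^{\otimes m}\rangle_{\QQ}=K^m$. We view $K$ and $X$ as random variables under $\pi^2=\pi\otimes\pi$. Let $G$ be a finite group acting on $\Theta$ and preserving $\pi$. An event $A\subseteq\Theta^2$ is \emph{invariant} if it is preserved by $(u,v)\mapsto(gu,g'v)$ for all $g,g'\in G$. It is \emph{$q$-admissible} if, in addition, $\pi^2(A)\ge 1-q^{-2}$.

\begin{definition}[GFP hardness \cite{CMZZ25}]
For $q\ge1$, $m\in\NN$ and $\eps>0$, the task is $(q,m,\eps)$-GFP$_G$ hard if
\[
\textbf{GFP}_G\textbf{:}\qquad \inf_{A\ q\text{-admissible}}\EE[K^m\ind_A]\le 1+\eps.
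\]
\end{definition}

\begin{definition}[SQ hardness \cite{FGRVX17,BBHLS21}]
For $q\ge1$ and $m>0$, the task is $(q,m)$-SQ hard if
\[
\textbf{SQ:}\qquad \EE\bigl[\,|X|\bigm| B\,\bigr]\le \frac1m\quad\text{for every event $B$ with }\pi^2(B)\ge q^{-2}.
\]
\end{definition}

In both definitions $m$ stands for the sample size and $q$ for the running time.

\subsection{Main Contributions}

We give a new proof of the following result.

\begin{theorem}[Informal; see Theorem \ref{thm:main} and Corollary \ref{cor:IT}]
Consider any ``$\PP$ versus $\QQ$'' task, with $G$ of bounded order.
\begin{itemize}
\item $(q,m)$-SQ hardness implies $(\Theta(q),m,O(1))$-GFP$_G$ hardness.
\item Suppose that the $\chi^2$-divergence with $\mIT\ge2$ samples is bounded and that $q\ge m^{\mIT}$. Then $(q,m,O(1))$-GFP$_G$ hardness implies $(m^{\delta\mIT},\Omega(m^{1-O(\delta)}/\mIT))$-SQ hardness for every $\delta>0$.
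\end{itemize}
\end{theorem}

Chen et al.\ prove this under a correlation assumption (Assumption \ref{ass} below). The first implication is a Markov-type bound. For the second, they begin by replacing the optimal event $A$ with a sublevel set of an overlap $\rho_G$. That step uses a binomial expansion, averaging over $G$, a rearrangement, and an estimate on binomial coefficients that restores the odd terms. A second expansion and a second averaging then isolate an even moment of $X$ on the sublevel set. In both steps the assumption supplies the signs of the odd moments \emph{on an event}.

We avoid both steps by never taking moments on an event. For odd $k\le m$, Bernoulli's inequality gives
\begin{equation}\label{eq:idea}
\Bigl(1+\frac{m}{k}X\Bigr)^k\le K^m
\end{equation}
at every point, whatever the sign of $X$. On $A$, the left side is therefore controlled by GFP hardness. Off $A$, it is controlled by H\"older's inequality, because its degree is low. On the \emph{whole} space all moments of $X$ are squared norms, so the mean of the left side dominates its term of degree $k-1$. This bounds $\EE X^{k-1}$, and SQ hardness follows from Jensen's inequality.

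Several ingredients come from earlier work. The nonnegativity of the moments of $X$, and the passage from one even moment to SQ hardness, appear in Brennan et al.\ \cite{BBHLS21}. Bounding the integrand from below by an odd-degree polynomial, with a crude estimate on the atypical event, goes back to Bandeira et al.\ \cite[Section 2]{BEHSWZ22}, who truncate the exponential series in Gaussian additive models. The use of a few-sample $\chi^2$-divergence on the atypical event is from \cite{CMZZ25}. So are the ideas behind the easy direction and behind the endpoint $t=2$ below. Our contribution is to combine these through \eqref{eq:idea}, which makes the assumption and the reduction to $\rho_G$ unnecessary. None of the results of these papers is used without proof.

\section{Setting and Definitions}

We assume that $L_u\in L^2(\QQ)$ for all $u$, and that $L_u(y)$ is jointly measurable. The geometry of $\Theta$ plays no role. The $\chi^2$-divergence between the two hypotheses with $s$ samples is
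\[
\chi_s:=\chi^2\bigl(\EE_u\PP_u^{\otimes s}\,\big\|\,\QQ^{\otimes s}\bigr)=\EE K^s-1.
\]

\begin{lemma}\label{lem:pos}
If $\chi_s<\infty$, then $0\le \EE X^j\le\chi_j\le\chi_s$ for all $1\le j\le s$.
\end{lemma}

\begin{proof}
Since $\langle L_u,1\rangle_{\QQ}=1$, we have $X=\langle L_u-1,L_v-1\rangle_{\QQ}$. Hence
\[
\EE X^j=\bigl\|\EE_u (L_u-1)^{\otimes j}\bigr\|^2_{\QQ^{\otimes j}}\ge0.
\]
Fubini's theorem applies because $\langle |L_u-1|,|L_v-1|\rangle_{\QQ}\le K+3$. The other inequalities follow from $\chi_j=\sum_{i=1}^j\binom ji\EE X^i$.
\end{proof}

Set $\kappa=|G|$ if $K(gu,gv)=K(u,v)$ for all $g,u,v$, and $\kappa=|G|^2$ otherwise. For every invariant event $A$ and every measurable $f:[-1,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:orbit}
\EE\Bigl[\max_{g,g'\in G}f\bigl(X(gu,g'v)\bigr)\,\ind_A\Bigr]\le\kappa\,\EE[f(X)\ind_A].
\end{equation}
To see this, note that in the first case one may fix $g=\id$. The maximum is thus at most a sum of $\kappa$ terms, and each has the same integral over $A$ as $f(X)$.

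\section{Main Results}

\subsection{The Assumption}

The following is Assumption 3.1 of \cite{CMZZ25}, whose arXiv numbering we use throughout. We impose it only where we say so.

\begin{assumption}\label{ass}
For all $u,v\in\Theta$ and $j\in\NN$, we have $\sum_{g,g'\in G}X(gu,g'v)^j\ge0$.
\end{assumption}

It asks that an inequality which always holds on the whole space (Lemma \ref{lem:pos}) should hold on each orbit.

\subsection{The GFP-SQ equivalence}

\subsubsection{The overlap form of GFP-hardness}
Chen et al.\ state their main theorem for one particular event. Let
\[
\rho_G(u,v)=\max_{g,g'\in G}|X(gu,g'v)|,\qquad r(q)=\sup\{r:\pi^2(\rho_G\ge r)\ge q^{-2}\},\qquad S_q=\{\rho_G<r(q)\}.
\]

\begin{definition}[$\rho_G$-FP hardness \cite{CMZZ25}]
The task is $(q,m,\eps)$-$\rho_G$-FP hard if $\EE[K^m\ind_{S_q}]\le1+\eps$.
\end{definition}

The event $S_q$ is invariant, and $\pi^2(S_q)\le1-q^{-2}$ by continuity of measure. We call $q$ \emph{exact} if equality holds. The hypothesis of \cite{CMZZ25} that $\pi^2(\rho_G<r)=1-q^{-2}$ for some $r$ implies exactness, since any such $r$ is at most $r(q)$.

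\begin{theorem}\label{thm:compare}\leavevmode
\begin{enumerate}
\item If $q$ is exact, then $(q,m,\eps)$-$\rho_G$-FP hardness implies $(q,m,\eps)$-GFP$_G$ hardness.
\item Under Assumption \ref{ass}, $(q,m,\eps)$-GFP$_G$ hardness implies $(q,m,\kappa(1+\eps)-1)$-$\rho_G$-FP hardness.
\end{enumerate}
\end{theorem}

Part 1 holds because $S_q$ is then $q$-admissible. Part 2 is not needed for the equivalence. We prove it in Appendix \ref{app:compare} in order to cover \cite[Theorem 3.5]{CMZZ25} as well. Unlike the original, it has no additive term $m\chi_1$ and needs neither exactness nor an even $m$.

\subsubsection{The equivalence}

\begin{theorem}[GFP and SQ equivalence]\label{thm:main}
Consider any ``$\PP$ versus $\QQ$'' task.
\begin{enumerate}
\item Suppose that the task is $(q,m)$-SQ hard. Let either $q'\le q/\sqrt\kappa$ and $\lambda=1$, or $q'\le q$ and $\lambda=\kappa$. Then for every $m'\in\NN$, the task is both GFP$_G$ hard and $\rho_G$-FP hard with parameters $(q',m',e^{\lambda m'/m}-1)$.
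\item Suppose that the task is $(q,m,\eps)$-GFP$_G$ hard, or that it is $(q,m,\eps)$-$\rho_G$-FP hard with $q$ exact. Let $t\ge2$ be an even integer with $m^t\le q$. If $t=2$, suppose also that Assumption \ref{ass} holds. Then for every $q'\ge1$, the task is $(q',m')$-SQ hard with
\[
m'=\frac{m}{t\,(1+\eps+\chi_{4t})^{1/t}\,(q')^{2/t}}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:IT}
Suppose that the task is hard in either of the two senses in part 2. Let $\mIT\ge2$ satisfy $\chi_{\mIT}=O(1)$ and $q\ge m^{\mIT}$. Then, without Assumption \ref{ass}, the task is
\[
\Bigl(m^{\delta\mIT},\ \Omega\Bigl(\frac{m^{1-30\delta}}{\mIT(1+\eps)}\Bigr)\Bigr)\text{-SQ hard for every }\delta>0.
\]
\end{corollary}

The proofs are in Appendices \ref{app:main} and \ref{app:cor}.

\begin{remark}[Comparison with part 2 of the original]
Part 2 of \cite[Theorem 3.7]{CMZZ25} requires Assumption \ref{ass} for every $t$, together with exactness and an even $m$. Its conclusion has $t(1+\eps)^{1/t}+\chi_{4t}$ where ours has $t(1+\eps+\chi_{4t})^{1/t}$. The latter is never larger, because $z\mapsto tz^{1/t}$ is $1$-Lipschitz on $[1,\infty)$. So Theorem \ref{thm:main} contains that statement for every $t$. Corollary \ref{cor:IT} is its ``in particular'' clause.
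\end{remark}

\begin{remark}[Comparison with part 1 of the original]\label{rem:constants}
Part 1 of \cite[Theorem 3.7]{CMZZ25} is printed with error $e|G|^{-1}m'/m$, for $q'<q/\sqrt2$ and $m'\le m/2$. Its proof ends instead with $e|G|m'/m$. \emph{The printed statement is true for $|G|\le2$ and false for every larger order.} For $\kappa\le2$, it follows from Theorem \ref{thm:main} with $\lambda=1$, since $e^x-1\le ex/2$ on $[0,1/2]$. Appendix \ref{app:constants} treats the one remaining case, $|G|=2$ and $\kappa=4$, and gives the counterexamples.

For a general group, our choice $\lambda=\kappa$ gives an error of at most $e\kappa m'/m$ when $m'\le m/\kappa$. Our choice $\lambda=1$ removes the group from the error altogether. Some restriction on $m'$ or $q'$ is unavoidable, since in the printed range the error can be exponential in $|G|^2$. Appendix \ref{app:constants} also explains the constant and the exactness hypothesis in Theorem \ref{thm:compare}, and the condition $\mIT\ge2$.
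\end{remark}

\section{Examples}

We mention two settings in which removing Assumption \ref{ass} matters.

\subsection{Gaussian additive models}
If $\QQ=\mathcal N(0,I_n)$ and $\PP_u=\mathcal N(\beta u,I_n)$ with $\beta>0$, then $K=e^{\beta^2\langle u,v\rangle}$. Take a finite prior whose atoms have distinct masses, and in which two signals satisfy $\langle u,v\rangle<0$. Every group preserving this prior acts trivially, so Assumption \ref{ass} fails for all $G$. Corollary \ref{cor:IT} and the cases $t\ge4$ of Theorem \ref{thm:main} apply regardless.

\subsection{Truncation models}
If $\PP_C=\QQ(\,\cdot\mid C)$ for a random set $C$, then $K=\QQ(C\cap C')/(\QQ(C)\QQ(C'))$. For symmetric convex bodies in Gaussian space, Chen et al.\ obtain Assumption \ref{ass} from Royen's Gaussian correlation inequality \cite{Royen14}. For $t\ge4$ the equivalence does not depend on that inequality, and it holds for arbitrary sets of positive measure.

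\section{Discussion of the assumptions}

Section 6.2.1 of \cite{CMZZ25} argues that Assumption \ref{ass} is necessary, using a task that is GFP hard but not SQ hard. This does not conflict with Theorem \ref{thm:main}. In that task $\chi_1=2^n/\binom{n}{9n/10}-1$ is exponentially large, so the hypothesis on the $\chi^2$-divergence fails too. The example shows that the two hypotheses cannot both be dropped. Corollary \ref{cor:IT} shows that the hypothesis on the divergence is sufficient by itself.

\section{Conclusion}

The equivalence between GFP and SQ hardness rests on two facts that hold in every detection task: the kernel $X$ is positive semidefinite, and $K^m$ lies above the polynomial in \eqref{eq:idea}. We leave one question open. Is Assumption \ref{ass} needed at the endpoint $t=2$ of Theorem \ref{thm:main}? Only the range $m^2\le q<m^{12/5}$ is in doubt, since for larger $q$ the main argument applies with H\"older exponent $8/3$ in place of $3$.

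\appendix

\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{thm:compare}, part 2}\label{app:compare}

On every orbit, $X$ attains the value $+\rho_G$. Otherwise $\rho_G>0$, and $\sum_{g,g'}(X(gu,g'v)/\rho_G)^j$ tends to a negative integer as $j\to\infty$ through odd values. This contradicts Assumption \ref{ass}. Hence $\max_{g,g'}K(gu,g'v)=1+\rho_G$, and for every $q$-admissible $A$,
\[
\EE[K^m\ind_{S_q}]\le\EE[(1+\rho_G)^m\ind_{S_q}]\le\EE[(1+\rho_G)^m\ind_A]\le\kappa\,\EE[K^m\ind_A].
\]
The middle step holds because $\pi^2(S_q\setminus A)\le\pi^2(A\setminus S_q)$, while $\rho_G<r(q)$ on the first set and $\rho_G\ge r(q)$ on the second. The last step is \eqref{eq:orbit}. Now take the infimum over $A$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsubsection*{SQ implies GFP and $\rho_G$-FP}
We claim that $\pi^2(\rho_G>\lambda/m)<(q')^{-2}$. The event $\{|X|>1/m\}$ has mass less than $q^{-2}$, or it would violate SQ hardness. By \eqref{eq:orbit}, $\pi^2(\rho_G>1/m)<\kappa q^{-2}$, which is the claim for $\lambda=1$. If $B=\{\rho_G>\kappa/m\}$ had mass at least $q^{-2}$, then \eqref{eq:orbit} would give $\EE[|X|\mid B]\ge\EE[\rho_G\mid B]/\kappa>1/m$, again a violation. This gives the claim for $\lambda=\kappa$.

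By the claim, $A=\{\rho_G\le\lambda/m\}$ is $q'$-admissible. Also $r(q')\le\lambda/m$, so $A$ contains $S_{q'}$. On $A$ we have $K^{m'}\le e^{\lambda m'/m}$, which proves both forms of hardness.

\subsubsection*{GFP implies SQ}
Write $\chi=\chi_{4t}$. We may assume that $\chi$ is finite, since otherwise there is nothing to prove. Under either hypothesis there is a $q$-admissible event $A$ with $\EE[K^m\ind_A]\le1+\eps$. (If the infimum is not attained, argue with any $\eps'>\eps$ and let $\eps'\downarrow\eps$.) It suffices to show that
\begin{equation}\label{eq:goal}
(m/t)^t\,\EE X^t\le1+\eps+\chi.
\end{equation}
Indeed, if $\pi^2(B)\ge(q')^{-2}$, then Jensen's inequality gives $\EE[|X|\mid B]^t\le\EE[X^t\mid B]\le(q')^2\,\EE X^t$.

Let $k=t+1$, which is odd, and put
\[
P=\Bigl(1+\frac mkX\Bigr)^k.
\]
By Lemma \ref{lem:pos}, every term in the expansion of $P$ has nonnegative mean. Keep the terms of degree $0$ and $t$. Since $(k/t)^t\le e\le k$, we get
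\[
\EE P\ge1+k(m/k)^t\,\EE X^t\ge1+(m/t)^t\,\EE X^t.
\]
So \eqref{eq:goal} holds as soon as $\EE P\le2+\eps+\chi$. If $m\le k$, then comparing coefficients gives $\EE P\le\EE K^k\le1+\chi$, and we are done.

Let $m>k$. Then $1+\frac mkX\le K^{m/k}$ by Bernoulli's inequality, and $1+\frac mkX\le\frac mk(1+X)\le mK$. Odd powers preserve order, so
\begin{equation}\label{eq:pointwise}
P\le K^m\qquad\text{and}\qquad P\le m^kK^k.
\end{equation}
Use the first bound on $A$. Off $A$, use the second bound and H\"older's inequality. This gives
\[
\EE P\le\EE[K^m\ind_A]+m^k\,\EE[K^k\ind_{A^c}]\le1+\eps+m^kq^{-4/3}\bigl(\EE K^{3k}\bigr)^{1/3}.
\]
For $t\ge4$ we have $3k\le4t$. Hence $m^k\le q^{4/3}$ and $\EE K^{3k}\le1+\chi$, and so $\EE P\le2+\eps+\chi$.

\subsubsection*{The endpoint $t=2$}
Only the case $t=2$, $m>3$ is left, and here Assumption \ref{ass} is available. Averaging it over the invariant event $A$ gives $\EE[X^j\ind_A]\ge0$ for $j\le3$. By \eqref{eq:pointwise}, $\frac{m^2}{3}\EE[X^2\ind_A]\le\EE[P\ind_A]\le1+\eps$. By Cauchy-Schwarz and Lemma \ref{lem:pos}, $m^2\,\EE[X^2\ind_{A^c}]\le m^2q^{-1}\chi^{1/2}\le1+\chi$. Together these give $m^2\,\EE X^2\le4+3\eps+\chi$, which implies \eqref{eq:goal}. \qed

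\subsection{Proof of Corollary \ref{cor:IT}}\label{app:cor}

Let $q'=m^{\delta\mIT}$. If $\mIT\ge16$, apply Theorem \ref{thm:main} with $t=2\lfloor\mIT/8\rfloor\ge4$. Since $4t\le\mIT\le8t$, we have $\chi_{4t}=O(1)$ and $(q')^{2/t}\le m^{16\delta}$, as required.

If $2\le\mIT<16$, the first moment is enough. Take $A$ as above, and let $X_+=\max(X,0)$. We have $\EE X\ge0$ and $X_+\le\min(K^m/m,\,K)$. Therefore
\[
\EE|X|\le2\,\EE X_+\le\frac{2(1+\eps)}m+\frac{2(1+\chi_2)^{1/2}}q=O\Bigl(\frac{1+\eps}m\Bigr).
\]
If $\pi^2(B)\ge(q')^{-2}$, then $\EE[|X|\mid B]\le(q')^2\,\EE|X|\le m^{30\delta}\,\EE|X|$. \qed

\section{Details on the constants in the original statements}\label{app:constants}

This appendix justifies Remark \ref{rem:constants}. Nothing in Appendix A depends on it.

\subsection{The printed constant for $|G|=2$ and $\kappa=4$}
Let the task be $(q,m)$-SQ hard, and put $x=m'/m\le1/2$ and $S=S_{q'}$, where $q'\le q/\sqrt2$. It suffices to show that $\EE[K^{m'}\ind_S]\le e^x$. This is clear if $r(q')\le1/m$. Otherwise $1/m<r(q')\le4/m$, by Appendix \ref{app:main}. Put $p=\pi^2(S^c)\ge2q^{-2}$ and $C=\{|X|>1/m\}$. SQ hardness gives $\pi^2(C)<p/2$, and \eqref{eq:orbit} gives $\pi^2(C\setminus S)\ge p/4$. So $\pi^2(C\cap S)\le p/4$. Since $e^{3x}\le e^{3/2}<5$,
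\[
\EE[K^{m'}\ind_S]\le(1-p)e^x+\frac p4\,(e^{4x}-e^x)\le e^x.
\]

\subsection{Counterexamples}
In each example $X\ge0$, so Assumption \ref{ass} holds. In the first three, $\QQ$ is the uniform law of $(y_1,y_2)\in\{\pm1\}^2$.

\begin{enumerate}
\item \emph{The error $e|G|^{-1}m'/m$ fails for $|G|\ge3$.} Let $L_u=1+uy_1$ with $u$ uniform on $[\sqrt{0.95/m},\sqrt{1/m}]$, and let $G$ act trivially. Then $0.95/m\le X\le1/m$, so the task is $(q,m)$-SQ hard for all $q$. Every $q'$ is exact, so $\EE[K^{m'}\ind_{S_{q'}}]\ge(1-(q')^{-2})(1+0.95\,m'/m)$. For large $q'$ this exceeds $1+\frac e3\,m'/m$.

\item \emph{No polynomial in $|G|$ can replace $|G|^{-1}$.} Take the uniform prior on $\{1,2\}\times G$, with $G$ acting on the second coordinate by multiplication. Let $L_{(i,g)}=1+a_i\ind(g=\id)\,y_i$, with $a_1=1/2$ and $a_2=1$. Then $X\le1$, and $X\ne0$ with probability $1/(2|G|^2)$. So the task is $(3,m)$-SQ hard for $m=2\lfloor|G|^2/9\rfloor$. Take $q'=2<3/\sqrt2$. The event $S_2$ omits only the pairs in which both signals have $i=2$. Hence $\EE[K^{m/2}\ind_{S_2}]\ge(5/4)^{m/2}/(4|G|^2)=e^{\Omega(|G|^2)}$.

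\item \emph{The factor $|G|^2$ in Theorem \ref{thm:compare} is sharp.} Modify the last example by setting $L_{(1,g)}=1+\sqrt{1-m^{-2}}\,y_1$ for all $g$, and let $m\to\infty$. Then $q=2$ is exact, $m\chi_1\le m$, and $\EE[K^m\ind_{S_2}]\sim2^m/4$. Omitting instead the pairs in which both signals have $i=1$ gives a $2$-admissible $A$ with $\EE[K^m\ind_A]\sim2^m/(4|G|^2)$. So an error of the form $c(1+\eps)+m\chi_1$ requires $c\ge|G|^2$. The value $c=3/|G|$ printed in \cite[Theorem 3.5]{CMZZ25} is thus valid only for $|G|=1$, where Theorem \ref{thm:compare} implies it.

\item \emph{Exactness is needed in part 1 of Theorem \ref{thm:compare}.} This hypothesis is omitted from part 1 of \cite[Theorem 3.5]{CMZZ25}. If $\pi$ is a point mass, then $S_q$ is empty and the task is always $\rho_G$-FP hard. But for $q>1$, GFP$_G$ hardness says that $K^m\le1+\eps$, which can fail.

\item \emph{Corollary \ref{cor:IT} fails for $\mIT=1$.} Let $q=m\ge2$, and fix a set $E$ with $\QQ(E)=q^{-2}$. Let $L_u=q^2\ind_E$ with prior probability $1/q$, and $L_u=1$ otherwise. Then $X=q^2-1$ with probability $q^{-2}$, and $X=0$ otherwise. So $\chi_1\le1$, and for the trivial group the task is $(q,m,\eps)$-GFP$_G$ hard for every $\eps>0$. But $\EE|X|\ge3/4$, so it is not even $(1,2)$-SQ hard.
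\end{enumerate}

\end{document}
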